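\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\CC{\mathcal C}
\newcommand\NN{\mathcal N}
\newcommand\til{\widetilde}

\begin{document}

\title{The complex of curves: Hyperbolicity by counting crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The simple closed curves on a surface $S$, and the pattern in which they
miss one another, are recorded by Harvey's \emph{complex of curves}
$\CC(S)$ \cite{harvey}. Much of what is known about the large-scale
geometry of mapping class groups and Teichm\"uller spaces passes through
this complex, and rests on the theorem of Masur and Minsky \cite{mm} that
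it is negatively curved in the large. We give a short and elementary proof
of their theorem. The metric on $\CC(S)$ is the path metric in which the
simplices are Euclidean with unit edges.

\begin{theorem}[Hyperbolicity]\label{main}
For every oriented surface $S$ of finite type there is a $\delta$ such
that $\CC(S)$ is $\delta$-hyperbolic. The diameter of $\CC(S)$ is
infinite unless $S$ is a sphere with at most three punctures. For the
$1$-skeleton $\CC_1(S)$, the constant $\delta$ can be chosen independently
of $S$.
\end{theorem}

The proof in \cite{mm} uses Teichm\"uller geodesics and train tracks.
Other proofs were given by Bowditch \cite{bow06} and Hamenst\"adt
\cite{ham}. The uniformity of $\delta$ is due to Aougab \cite{aougab},
Bowditch \cite{bow14}, Clay--Rafi--Schleimer \cite{crs} and
Hensel--Przytycki--Webb \cite{hpw}.

The simplest earlier proofs we know, and the closest to ours, are the
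unicorn proof of \cite{hpw} and the bicorn proof of Przytycki--Sisto
\cite{ps}. Each has a topological half, which builds paths forming slim
triangles out of subarcs of two arcs or curves, and a metric half, which
shows that such paths stay near geodesics. We keep this plan and simplify
both halves.

The main change is in the metric half. In \cite{ps} it is quoted, as the
``guessing geodesics'' criterion of Masur--Schleimer
\cite[Theorem 3.15]{ms} and Bowditch \cite[Proposition 3.1]{bow14}. The
arguments in \cite{bow14} and \cite{hpw} follow the proof of the Morse
lemma: dyadic subdivision gives a logarithmic estimate, which is improved
to a constant by building a detour around a point of maximal deviation.
Neither step is needed. A plain induction shows that a path from $a$ to
$b$ stays in a ball about $b$ of radius $d(a,b)$ plus a constant, and two
more applications of slimness place it near a geodesic. The induction is an
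abstract counterpart of an observation in \cite{crs}, that surgery toward
an arc does not increase the distance to that arc.

In the topological half the difficulty is to treat all surfaces. A
bicorn is a curve made of two subarcs meeting twice. It may encircle a
puncture, and \cite{ps} treats only closed surfaces. The unicorn proof
covers the general case by working with arcs, proving a lemma on subpaths
through an analysis of minimal position, retracting from arcs to curves,
and retracting again to reach closed surfaces. We use two subarcs meeting
\emph{three} times. A neighborhood of their union always has an essential
boundary curve. This gives one argument for closed and punctured surfaces,
carried out in $\CC_1(S)$ itself, in which slimness is the pigeonhole
principle. Three crossings were used before to produce essential curves, in
Webb's adaptation \cite{webb} of a surgery of Leasure \cite{leasure}, and
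they appear in Leininger's proof of the Behrstock inequality (see
\cite{mangahas}).

The same count gives infinite diameter, without the laminations used in
the usual argument of Kobayashi \cite{kobayashi} and Luo (see \cite{mm}).
The distant curves are made by iterated Dehn twisting, a familiar
construction; compare \cite{hempel,yoshizawa,at}.

Apart from basic surface topology and hyperbolic geometry, the proof that
$\CC_1(S)$ is hyperbolic quotes nothing. We use two further textbook facts:
quasi-isometry invariance, only to pass from $\CC_1(S)$ to $\CC(S)$, and
the inequality \eqref{twist} for Dehn twists, only for the diameter. The
price of brevity is the constant. Our triangles are $6834$-thin, whereas
those of \cite{hpw} are $17$-centered.

\section{Outline of the Proof}

Here we fix notation and reduce Theorem \ref{main} to three statements,
which are proved in Sections \ref{three section}, \ref{stitch section} and
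\ref{slim section}.

\subsection{Hyperbolicity}
Write $\NN_r$ for the closed $r$-neighborhood, and $[ab]$ for any geodesic
from $a$ to $b$. A geodesic triangle is \emph{$\delta$-thin} if each side
lies in the $\delta$-neighborhood of the union of the other two. A geodesic
space is \emph{$\delta$-hyperbolic} if all its geodesic triangles are
$\delta$-thin. In a connected graph with unit edges it is enough to test
triangles with corners at vertices, at the cost of enlarging $\delta$ by an
amount depending only on $\delta$. Hyperbolicity of geodesic spaces is
preserved by quasi-isometries \cite[Theorem III.H.1.9]{bh}.

\subsection{The complex of curves}
Let $S$ be connected, of genus $g$ with $p$ punctures. Boundary components
may be treated as punctures. A simple closed curve is \emph{essential} if
it does not bound a disk with at most one puncture, and a \emph{curve} will
mean an isotopy class of essential simple closed curves. The vertices of
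$\CC(S)$ are the curves, and the simplices are the sets of curves having
disjoint representatives. Being finite-dimensional, $\CC(S)$ is
quasi-isometric to $\CC_1(S)$ \cite[Chapter I.7]{bh}. We therefore work in
$\CC_1(S)$, and call its distance $d$.

\subsection*{Sporadic cases}
For $g=0$, $p\le3$ the complex is empty and there is nothing to prove. For
$g=0$, $p=4$ and for $g=1$, $p\le1$ we follow the convention of \cite{mm}
and join curves having the least possible positive intersection number.
This gives the Farey graph, which we treat at the end of
\S\ref{reduction}. Everywhere else $S$ is assumed not to be one of these
\emph{sporadic} surfaces.

\medskip
Fix a complete hyperbolic metric of finite area on $S$, and identify each
curve with its geodesic representative. Distinct curves $a,b$ are then
transverse, and meet in exactly $i(a,b)$ points, where $i$ is the geometric
intersection number \cite[Chapter 1]{fm}. We allow three curves to pass
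through one point. The next lemma is standard (it is
\cite[Lemma 2.1]{mm}), and we include its proof.

\begin{lemma}\label{connected}
Any two curves satisfy $d(a,b)\le 2i(a,b)+1$. In particular $\CC_1(S)$ is
connected.
\end{lemma}

\begin{proof}
This is clear if $i(a,b)=0$. Otherwise, by induction, it suffices to find
a curve $a'$ with $d(a,a')\le2$ and $i(a',b)<i(a,b)$. Cut $S$ along $a$.
Since $S$ is not sporadic, some piece $Y$ is not a twice-punctured disk.
Let $\beta$ be one of the arcs of $b$ in $Y$.

If $\beta$ joins opposite sides of $a$, close it up along $a$. The result
$a'$ can be made to cross $b$ fewer than $i(a,b)$ times and $a$ exactly
once, so it is essential. A neighborhood of $a\cup a'$ is a one-holed
torus, whose boundary is essential since $S$ is not sporadic. Hence
$d(a,a')\le2$.

If $\beta$ returns to the same side of $a$, then $\beta$ and that side have
a neighborhood in $Y$ which is a pair of pants. Its other two boundary
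components miss $a$, and cross $b$ fewer than $i(a,b)$ times. Neither bounds
a disk, since $a$ and $b$ form no bigon. They do not both bound
once-punctured disks, by the choice of $Y$. So one of them serves as $a'$.
\end{proof}

\subsection{Stitches}
Say that a curve \emph{borders} a finite graph $G\subset S$ if it is
isotopic to a boundary component of a regular neighborhood of $G$. For
example, every curve borders itself.

\begin{definition}\label{stitch def}
A \emph{stitch} of two distinct curves $a,b$ is a union $\alpha\cup\beta$
of compact embedded arcs $\alpha\subset a$ and $\beta\subset b$ which have
exactly three points in common, endpoints allowed. Let $P(a,b)$ consist of
$a$, $b$ and all curves that border a stitch of $a,b$. Put $P(a,a)=\{a\}$.
\end{definition}

\subsection{The proof of the Hyperbolicity Theorem}\label{reduction}
The property of these sets that we need is the following.

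\begin{definition}\label{slim def}
Let $X$ be a connected graph and $D\ge2$ an integer. A family of sets of
vertices $P(a,b)=P(b,a)$, one for each pair of vertices, is
\emph{$D$-slim} if for all vertices $a,b,x$:
\begin{enumerate}
\item If $d(a,b)\le1$ then $P(a,b)=\{a,b\}$.
\item $P(a,b)$ contains a finite sequence from $a$ to $b$ whose consecutive
terms are at most $D$ apart.
\item $P(a,b)\subset \NN_D\bigl(P(a,x)\cup P(x,b)\bigr)$.
\end{enumerate}
\end{definition}

The next statement is a form of the criterion of \cite{ms,bow14}. We prove
it in Section \ref{slim section}.

\begin{theorem}\label{criterion}
If a connected graph has a $D$-slim family, then its geodesic triangles
with corners at vertices are $(6D^2+9D+3)$-thin.
\end{theorem}

Hyperbolicity of $\CC_1(S)$, with a uniform constant, follows from this and
from the next theorem, proved in Section \ref{stitch section}.

\begin{theorem}[Stitch Theorem]\label{stitch theorem}
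The sets $P(a,b)$ of Definition \ref{stitch def} form a $33$-slim family
in $\CC_1(S)$.
\end{theorem}

That the diameter is infinite is Proposition \ref{diameter}.

It remains to dispose of the Farey graph. Its edges are the sides of an
ideal triangulation of the hyperbolic plane, with vertex set
$\mathbb Q\cup\{\infty\}$. Here let $P(a,b)$ consist of $a$, $b$ and the
endpoints of the edges that strictly separate $a$ from $b$. This family is
$2$-slim. Condition (1) holds because edges do not cross. Condition (2)
holds because the hyperbolic line from $a$ to $b$ is an edge or runs
through a finite chain of triangles. Condition (3) holds because an edge
separating $a$ from $b$ either ends at $x$, or separates $x$ from one of
$a,b$. So Theorem \ref{criterion} applies. For the diameter, let
$r_1,r_2,r_3,\ldots=\frac11,\frac21,\frac32,\ldots$ be the ratios of
consecutive Fibonacci numbers. The edges $r_{2k-1}r_{2k}$ are strictly
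nested, and a path from $\infty$ to $r_{2n+1}$ must visit an endpoint of
each of the first $n$ of them. Its length is therefore at least $n$.

\section{The three-crossing argument}\label{three section}

\subsection{Bordering curves}
The following lemma is the reason for the number three.

\begin{lemma}[Three Crossings]\label{three}
Every stitch is bordered by some curve.
\end{lemma}

\begin{proof}
Let $N$ be a regular neighborhood of a stitch $\alpha\cup\beta$ of $a,b$.
Then $\chi(N)=1+1-3=-1$, so $N$ is a pair of pants or a one-holed torus.
Suppose that each component of $\partial N$ bounds a disk with at most one
puncture. If all these disks lay outside $N$, then $S$ would be sporadic.
So one of them, $U$, contains $N$.

Let $\til U$ be a component of the preimage of $U$ in the upper half-plane.
Its stabilizer is trivial or, after conjugation, generated by
$z\mapsto z+1$. Lift $\alpha$ and $\beta$ to $\til U$, and extend the lifts
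to complete geodesics $\til a$ and $\til b$. The three points of
$\alpha\cap\beta$ lift to three points of $\til a$, each lying on an image
of $\til b$ under the stabilizer. Distinct geodesics meet at most once, so
the stabilizer is nontrivial and $\til a$ crosses three different
translates $\til b+k$, $k\in\mathbb Z$.

Since $b$ is closed and simple, these translates are disjoint semicircles
of equal radius. They therefore span disjoint open intervals of the real
axis. Each of the three intervals contains an endpoint of $\til a$, which
has only two.
\end{proof}

\subsection{Infinite diameter}
This subsection is not used in the proof of hyperbolicity.

A \emph{pants decomposition} is a maximal set of disjoint curves. We
identify it with the union of its geodesics, and extend $i$ additively. Say
that two pants decompositions \emph{cross completely} if each curve of one
crosses each curve of the other. The next lemma is a relative of
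Leininger's argument in \cite{mangahas}.

\begin{lemma}\label{separation}
Suppose $A$ and $B$ cross completely, and let $K=2i(A,B)+2$. Then there are
no adjacent vertices $x,y$ of $\CC_1(S)$ with
$$
i(x,B)\ge K\,i(x,A)\qquad\text{and}\qquad i(y,A)\ge K\,i(y,B).
$$
\end{lemma}

\begin{proof}
Suppose there are. We first find a graph $G\subset(x\cup B)\setminus A$
bordered by a curve of $A$. If $x$ is a curve of $A$, push it slightly off
$A$, keeping it disjoint from $y$, and take $G=x$. Otherwise $A$ cuts $x$
into $n=i(x,A)>0$ open arcs, and cuts $B$ into $m=i(A,B)$ open arcs. The
set $x\cap B$ has at least $(2m+2)n$ points, of which at most $n$ lie on
$A$. More than $2mn$ remain, so some arc of $x\setminus A$ meets some arc
of $B\setminus A$ at least three times. Trim these two arcs to a stitch
$G$. By Lemma \ref{three} a curve borders $G$. It can be realized
disjointly from $A$, so it is a curve of $A$.

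In the same way there is a graph $G'\subset(y\cup A)\setminus B$ bordered
by a curve of $B$. But $G\cap G'\subset x\cap y=\emptyset$. So a curve of
$A$ and a curve of $B$ can be realized disjointly, a contradiction.
\end{proof}

We recall an estimate for Dehn twists \cite[Proposition 3.4]{fm}. Let
$N\ge1$, and let $T$ be the product of the $N$th powers of the right Dehn
twists about disjoint curves $a_1,\ldots,a_r$. Then for any curves $b$ and
$x$,
\begin{equation}\label{twist}
i(T(b),x)+i(b,x)\ \ge\ N\sum_j i(b,a_j)\,i(a_j,x).
\end{equation}

\begin{proposition}\label{diameter}
The graph $\CC_1(S)$ has infinite diameter.
\end{proposition}

\begin{proof}
Fix a curve $c$, and let $A_0$ be maximal among sets of disjoint curves
that all cross $c$. Then $c$ meets every component of $S\setminus A_0$. A
component other than a pair of pants is filled by the curves it contains,
so one of these would cross $c$ and could be added to $A_0$. Hence $A_0$ is
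a pants decomposition. By \eqref{twist}, it completely crosses its image
$A_1$ under the right twist about $c$. Put $K=2i(A_0,A_1)+2$.

For $k\ge1$ define $A_{k+1}=T_k(A_{k-1})$, where $T_k$ twists $2K$ times to
the right about each curve of $A_k$. Since $T_k$ carries the pair
$(A_{k-1},A_k)$ to $(A_{k+1},A_k)$, Lemma \ref{separation} applies to every
consecutive pair with the same $K$. Summing \eqref{twist} over the curves
$b$ of $A_{k-1}$ gives, for every curve $x$,
\begin{equation}\label{convex}
i(x,A_{k+1})+i(x,A_{k-1})\ \ge\ 2K\,i(x,A_k).
\end{equation}

For $k\ge1$ let $V_k$ be the set of curves $x$ with
$i(x,A_{k-1})\ge K\,i(x,A_k)$. These sets play the part of the nested
train-track polyhedra of \cite{mm}: we claim that
$\NN_1(V_{k+1})\subset V_k$ as sets of vertices. Indeed, let $x\in V_{k+1}$
and $y\notin V_k$. Then $i(x,A_k)\ge K\,i(x,A_{k+1})$, while \eqref{convex}
gives $i(y,A_{k+1})>K\,i(y,A_k)$. Hence $x\ne y$, and by Lemma
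\ref{separation} they are not adjacent.

A curve of $A_n$ lies in $V_n$, so all curves within distance $n-1$ of it
lie in $V_1$. No curve of $A_0$ lies in $V_1$. The distance from $A_0$ to
$A_n$ is therefore at least $n$.
\end{proof}

\section{Proof of the stitch theorem}\label{stitch section}

We first note that graphs which differ by a few arcs are bordered by
nearby curves.

\begin{lemma}\label{nearby}
Let each of $G,G'$ be a stitch or a curve, and let $c,c'$ border $G,G'$
respectively. If $G'\setminus G$ is a $1$-manifold with at most four
components, then $d(c,c')\le33$.
\end{lemma}

\begin{proof}
The boundary of a thin regular neighborhood $N$ of $G$ crosses each
component of $G'\setminus G$ at most twice, once near each end that abuts
$G$. So $\partial N$ meets $G'$ in at most $8$ points. The boundary of a
much thinner neighborhood of $G'$ crosses $\partial N$ twice near each of
these points, and nowhere else. Thus $i(c,c')\le16$, and Lemma
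\ref{connected} applies.
\end{proof}

We now check the conditions of Definition \ref{slim def} with $D=33$. The
arguments for (2) and (3) are the analogues for stitches of
\cite[Lemmas 2.4 and 2.6]{ps}.

\medskip\noindent\textbf{Condition (1).}
Disjoint curves have no stitches.

\medskip\noindent\textbf{Condition (2).}
Let $n=i(a,b)$. If $n\le2$ then $d(a,b)\le5$, and the sequence $a,b$ will
do. Otherwise list the points of $a\cap b$ as $p_1,\ldots,p_n$ in order
along $b$. For $3\le k\le n$ let $\beta_k$ be the arc of $b$ that runs from
$p_1$ to $p_k$ in this order. Choose successively arcs
$a\supset\alpha_3\supset\cdots\supset\alpha_n$ so that $\alpha_k$ meets
$\beta_k$ in exactly three points. This is possible because $a$ meets
$\beta_3$ three times, and $\alpha_k$ meets $\beta_{k+1}\supset\beta_k$ at
least three times. In the sequence
$$
a,\quad \alpha_3\cup\beta_3,\quad\ldots,\quad\alpha_n\cup\beta_n,\quad b,
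$$
the part of each term lying outside the preceding term consists of one or
two arcs of $b$. Choose a curve bordering each stitch, by Lemma
\ref{three}. By Lemma \ref{nearby} these curves, together with $a$ and $b$,
form the required sequence.

\medskip\noindent\textbf{Condition (3).}
Let $c\in P(a,b)$. There is nothing to prove if $c$ or $x$ lies in
$\{a,b\}$. So assume that $c$ borders a stitch $G=\alpha\cup\beta$ of
$a,b$, and that $x\ne a,b$. If $x$ meets $G$ in at most four points, then
Lemma \ref{nearby} with $G'=x$ gives $d(c,x)\le33$, and $x\in P(a,x)$.

Otherwise take five points of $x\cap G$ that are consecutive along $x$. At
least three of them lie on $\alpha$, or at least three on $\beta$; by
symmetry, say on $\alpha$. Let $\xi$ be the arc of $x$ running from the
first of these points on $\alpha$ to the third. Then $G'=\alpha\cup\xi$ is
a stitch of $a,x$, and $G'\setminus G$ consists of at most four arcs of
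$x$. By Lemmas \ref{three} and \ref{nearby}, $G'$ is bordered by a curve
$c'\in P(a,x)$ with $d(c,c')\le33$. This proves Theorem
\ref{stitch theorem}. \qed

\section{Slim families and hyperbolicity}\label{slim section}

We finish by proving Theorem \ref{criterion}. Let $P$ be a $D$-slim family
in a connected graph. All points named below are vertices.

The idea of the first lemma is that moving $a$ a distance $D$ toward $b$
costs $D$, by condition (3), but also reduces $d(a,b)$ by $D$. So errors do
not accumulate.

\begin{lemma}\label{ball}
If $c\in P(a,b)$, then $d(c,a)$ and $d(c,b)$ are at most $d(a,b)+D^2$.
\end{lemma}

\begin{proof}
By symmetry we need only bound $d(c,b)$. Let $f(n)$ be the supremum of
$d(c,b)$ over all $a,b$ with $d(a,b)\le n$ and all $c\in P(a,b)$. By
condition (1), $f(0)=0$ and $f(1)\le1$.

If $d(a,b)\le m+n$, choose $x$ with $d(a,x)\le m$ and $d(x,b)\le n$. Points
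of $P(a,x)$ are within $f(m)+n$ of $b$, and points of $P(x,b)$ are within
$f(n)$ of $b$. So condition (3) gives
$$
f(m+n)\ \le\ D+\max\{f(m)+n,\ f(n)\}.
$$
Taking $m=1$, and noting that $1+n\le Dn$ for $n\ge1$, we get $f(n)\le Dn$
by induction. Thus $f(n)\le D^2$ for $n\le D$. Taking $m=D$, we now see
that $f(n)\le n+D^2$ implies $f(n+D)\le (n+D)+D^2$. Hence
$f(n)\le n+D^2$ for all $n$.
\end{proof}

\begin{lemma}\label{between}
If $c\in P(a,b)$, then $d(a,c)+d(c,b)\le d(a,b)+F$, where $F=2D^2+2D+1$.
\end{lemma}

\begin{proof}
By condition (3) and Lemma \ref{ball}, each $x$ on $[ab]$ satisfies
$$
d(a,c)\le d(a,x)+D^2+D\qquad\text{or}\qquad d(c,b)\le d(x,b)+D^2+D.
$$
By Lemma \ref{ball}, the first inequality holds at $x=b$ and the second at
$x=a$. So there are equal or adjacent vertices $x,y$ of $[ab]$ such that the
first holds at $x$ and the second at $y$. Add these two inequalities, and
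use $d(a,x)+d(y,b)\le d(a,b)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $c\in P(a,b)$ and $x\in[ab]$. By condition (3) and Lemma
\ref{between},
$$
d(a,c)+d(c,x)\le d(a,x)+F+2D\qquad\text{or}\qquad
d(b,c)+d(c,x)\le d(b,x)+F+2D.
$$
Since $x$ lies on $[ab]$, we have $d(b,x)-d(b,c)\le d(a,c)-d(a,x)$. So in
either case
$$
d(c,x)\ \le\ |d(a,c)-d(a,x)|+F+2D.
$$
Given $x$, condition (2) provides a $c$ for which the first term on the
right is at most $D$. Given $c$, Lemma \ref{ball} provides an $x$ for which
it is at most $D^2$. Hence $P(a,b)$ and the vertex set of any geodesic
$[ab]$ are within Hausdorff distance $R=D^2+F+2D$.

Now consider a geodesic triangle with corners $a,b,z$. Each vertex of
$[ab]$ is within $R$ of $P(a,b)$, hence within $R+D$ of
$P(a,z)\cup P(z,b)$, hence within $2R+D$ of $[az]\cup[zb]$. Allowing for
interior points of edges, the triangle is $\delta$-thin with
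$\delta=2R+D+1=6D^2+9D+3$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
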